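\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\xto[1]{\xrightarrow{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\im{im}

\begin{document}

\title[Acyclicity of the Ni--Weyman complexes]{A short proof of acyclicity for the complexes constructed from bigradings on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Weyman attached complexes of length three and four to certain pairs of nodes on a Dynkin diagram, and showed that they are acyclic. We give one short proof for both families and all Dynkin types. The required codimension estimate comes from the fact that two distinct maximal parabolic subgroups generate the whole group, applied once for each edge between the two nodes. It needs no Schubert varieties, Pl\"ucker coordinates, or minors.
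\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

One half of the Buchsbaum--Eisenbud structure theorem \cite{BE77} for Gorenstein ideals of codimension three is an acyclicity statement: a generic skew-symmetric matrix of odd size $n$ and its submaximal Pfaffians form a resolution
\[
	0 \to R \to R^n \to R^n \to R.
\]
Ni and Weyman \cite{NW} placed this complex in a family of length three complexes indexed by Dynkin diagrams of types $A$, $D$, and $E$. They also constructed a second family, of self-dual complexes of length four. Their main theorem \cite[Theorem 5.1]{NW} says that all of these complexes are acyclic.

Their proof embeds a homogeneous space in a Grassmannian, once for each differential, to find powers of extremal Pl\"ucker coordinates in the ideals of minors. The Bruhat order then gives the codimensions required by the criterion of \cite{BE73}. The argument is written out for one example of type $E_8$ in each family, and the diagrams with non-self-dual representations are referred to known results or to a computer. Separate arguments prove that $d^2=0$, using tensor product decompositions, and compare the two possible base rings, using the Baker--Campbell--Hausdorff formula.

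The closest later work is by Guerrieri, Ni, and Weyman \cite{GNW-ADE}, \cite{GNW}. They study the relevant Schubert variety through the orbits of a parabolic subgroup, and \cite[\S3]{GNW} extends the length three resolutions to Kac--Moody algebras. Their framework rests on Schubert cells, Pl\"ucker coordinates, and the codimension formula for Kazhdan--Lusztig varieties.\footnote{This comparison is based on the machinery set up in \cite[\S\S1--2]{GNW}, not on a line-by-line reading of \cite[\S3]{GNW}.} With Chmiel \cite{CGNW}, they prove both $d^2=0$ and acyclicity for related complexes of length three and four by reducing to the split exact case, under a hypothesis on grade. We take our overall plan from this circle of ideas: exhibit one split exact complex, spread it over an open orbit, and apply the acyclicity lemma of Peskine and Szpiro \cite{PS73}.

The substantial step in this plan is to show that the complement of the open orbit has codimension at least three, or four. This is what Schubert theory supplies, and it is the step we simplify. The nodes on a path in the Dynkin diagram give a decreasing chain of proper closed subsets of the group. Consecutive members are stable under different maximal parabolic subgroups, so they have no common component. Hence the codimension rises at every node. The length of the complex is exactly the number of nodes on the path, so one argument serves both families.

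It is this proof of the estimate that we offer as new; the estimate itself can also be extracted from the Bruhat decomposition. The criterion for codimension at least two is in Perrin \cite[Proposition 6]{Perrin}, and using a parabolic subgroup to force a jump in dimension is a classical device, as in \cite{Dem74}.

We recall the complexes in \S\ref{sec:construction}. The proof of acyclicity occupies \S\ref{sec:proof}. It uses no result of the papers above, and it includes both $d^2=0$ and the case of the acyclicity lemma that we need. In \S\ref{sec:schubert} we deduce that the complexes resolve the ideals of opposite Schubert varieties on the big open cell.

\section{The general construction}\label{sec:construction}

Let $q\geq 1$ and $r\geq 2$ be such that the following graph $T$ is a Dynkin diagram.
\[\begin{tikzcd}[column sep = small, row sep = small]
x_1 \ar[r,dash] & u \ar[r,dash]\ar[d,dash] & y_1 \ar[r,dash] & \cdots \ar[r,dash] & y_{q-1} \\
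& z_1 \ar[d,dash]\\
& \vdots \ar[d,dash]\\
& z_{r-1}
\end{tikzcd}\]
Write $x=x_1$, $y=y_{q-1}$, and $e=z_{r-1}$ for the ends of the arms, with $y=u$ if $q=1$. The length of the complex will be $c\in\{3,4\}$. For $c=3$, put $z=z_1$. For $c=4$, assume $r=3$ and put $z=z_2=e$. In both cases \emph{the path from $x$ to $z$ has exactly $c$ nodes}.

Let $G$ be the simply connected complex algebraic group of type $T$, with Lie algebra $\mf{g}$ and opposite Borel subgroups $B$ and $B^-$. For a node $t$, the coefficient of the simple root $\alpha_t$ in a weight defines the \emph{$t$-grading} on $\mf{g}$ and on its irreducible representations. Let $P_t$, $P_t^-$, and $N_t$ be the connected subgroups whose Lie algebras are the nonnegative, nonpositive, and negative parts of $\mf{g}$. We use three textbook facts; see \cite[Chapter 8]{Springer}.
\begin{enumerate}
	\item[(P1)] If $s\neq t$, then $P_s$ and $P_t$ generate $G$.
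	\item[(P2)] (Levi decomposition.) We have $P_s=K_1\cdots K_mB$, where the $K_i$ are the mutually commuting subgroups attached to the connected components of $T\setminus\{s\}$.
	\item[(P3)] The set $B^-B$ is open in $G$, and the multiplication maps $N_t\times P_t\to G$ and $P_t\times N_t\to G$ are open immersions.
\end{enumerate}

Let $\mf{g}^{(t)}$ be the semisimple subalgebra attached to $T\setminus\{t\}$. For a node $a$, write $V_a^t$ for the top $t$-graded piece of the fundamental representation $V(\omega_a)$. It is the irreducible representation of $\mf{g}^{(t)}$ with highest weight $\omega_a$, and it is a line if $a=t$. It is both a $P_t$-submodule and a $P_t^-$-quotient of $V(\omega_a)$. Thus the maps
\[
	\varphi_a(g)\colon V_a^z \hookrightarrow V(\omega_a)\xto{g} V(\omega_a)\twoheadrightarrow V_a^x \qquad (g\in G)
\]
satisfy
\begin{equation}\label{eq:equivariance}
	\varphi_a(pgp')=p\,\varphi_a(g)\,p' \qquad\text{for } p\in P_x^-,\ p'\in P_z.
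\end{equation}

Put $y'=x$ if $c=3$ and $y'=y$ if $c=4$. There are perfect pairings
\begin{equation}\label{eq:pairings}
	V_e^x\otimes V_y^x\to\mb{C},\qquad V_y^z\otimes V_{y'}^z\to\mb{C},
\end{equation}
invariant under $\mf{g}^{(x)}$ and $\mf{g}^{(z)}$ respectively, and unique up to scale. They are read off from the diagram.
\begin{itemize}
	\item The diagram $T\setminus\{x\}$ has type $A$, with ends $e$ and $y$. So $V_e^x$ and $V_y^x$ are the standard representation of $\mf{sl}_{q+r}$ and its dual.
	\item If $c=3$, the component of $T\setminus\{z\}$ containing $u$ has type $A$, with ends $y$ and $x$. So $V_y^z$ and $V_x^z$ are the standard representation of $\mf{sl}_{q+2}$ and its dual.
	\item If $c=4$, then $T\setminus\{z\}$ has type $D_{q+2}$ (where $D_3=A_3$), with $x$ as a spin node. Here $V_y^z$ is the standard representation of $\mf{so}_{2q+4}$.
\end{itemize}
On these spaces the unipotent radical of $P_x^-$, respectively $P_z$, acts trivially, and the center of the Levi factor acts by scalars. Hence $P_x^-$ preserves the first pairing up to scalars, and $P_z$ the second.

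Use \eqref{eq:pairings} to define a sequence $\mb{F}(g)$ of linear maps. For $c=3$ it is
\[
	0\to V_e^z\xto{\varphi_e(g)} V_e^x\xto{\varphi_y(g)^*} V_x^z\xto{\varphi_x(g)} V_x^x=\mb{C},
\]
of format $(1,q+2,q+r,r-1)$. For $c=4$ it is
\[
	0\to V_e^z\xto{\varphi_e(g)} V_e^x\xto{\varphi_y(g)^*} V_y^z\xto{\varphi_y(g)} V_y^x\xto{\varphi_e(g)^*}(V_e^z)^*=\mb{C},
\]
of format $(1,n,2n-2,n,1)$, where $n=q+3$ is the rank of $G$.

Finally, let $w_0\in G$ represent the longest element of the Weyl group, and let $x^*$ be the node dual to $x$, so that $w_0\alpha_x=-\alpha_{x^*}$. Then $w_0$ turns the $x^*$-grading into the reverse of the $x$-grading. In particular $w_0^{-1}P_x^-w_0=P_{x^*}$.

\begin{definition}\label{def:complexes}
For $t\in\{x^*,z\}$, let $R_t=\mb{C}[N_t]$, a polynomial ring in exponential coordinates. Let $\mb{F}_t$ be the sequence of free $R_t$-modules whose value at $h\in N_t$ is $\mb{F}(w_0h)$.
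\end{definition}

\begin{remark}
These are the complexes of \cite[\S2]{NW}. There one follows the action of $h$ by the projection onto the \emph{bottom} $x^*$-graded piece. The element $w_0$ identifies that piece with $V_a^x$, compatibly with the projections and the invariant pairings, and the resulting map is $\varphi_a(w_0h)$. Using $x^*$ and $w_0$ builds in the adjustment that \cite{NW} prescribes for $A_n$, for $D_n$ with $n$ odd, and for $E_6$.
\end{remark}

\section{Proof of acyclicity}\label{sec:proof}

\begin{thm}[Ni--Weyman]\label{thm:main}
In both families, and for both choices of $t$, the sequence $\mb{F}_t$ is an acyclic complex. So is its dual.
\end{thm}

We call a sequence \emph{exact} only if it is exact at every term, so that its last map is onto. All the commutative algebra that we need is the following standard case of the acyclicity lemma \cite{PS73}.

\begin{lem}\label{lem:acyclicity}
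Let $R$ be the coordinate ring of a smooth affine variety, and let $\mb{F}\colon 0\to F_c\to\cdots\to F_0$ be a complex of finite free $R$-modules. Suppose that its fiber is exact at every point outside a closed set $Y$ of codimension at least $c$. Then $H_i(\mb{F})=0$ for $i>0$.
\end{lem}
\begin{proof}
By Nakayama's lemma, $\mb{F}$ is locally split exact outside $Y$. So we may assume $Y\neq\emptyset$. Choose a regular sequence $f_1,\ldots,f_c$ vanishing on $Y$, and put $\mb{F}^j=\mb{F}\otimes R/(f_1,\ldots,f_j)$. The homology of each $\mb{F}^j$ is supported on $Y$.

We claim that $H_i(\mb{F}^j)=0$ for $i>j$. This is clear for $j=c$. If it holds for some $j\geq 1$, then the short exact sequence
\[
	0\to\mb{F}^{j-1}\xto{f_j}\mb{F}^{j-1}\to\mb{F}^j\to 0
\]
shows that $f_j$ acts injectively on $H_i(\mb{F}^{j-1})$ for $i>j-1$. It also acts nilpotently, so these modules vanish. The case $j=0$ of the claim is the lemma.
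\end{proof}

For each node $t$, put
\[
	Z_t=G\setminus P_x^-P_t.
\]
The set $P_x^-P_t$ is a union of translates of $B^-B$, so $Z_t$ is a proper closed subset of $G$. It is stable under $P_x^-$ on the left and under $P_t$ on the right.

\begin{example}
Let $G=SL_{c+1}$, with nodes $1,\ldots,c$ and $x=1$. Then $Z_j$ is given by $g_{11}=\cdots=g_{1j}=0$. So $Z_1\supset Z_2\supset\cdots\supset Z_c$, and the codimension rises at each step. The next proof shows that this happens in general, and that no equations are needed to see it.
\end{example}

\begin{lem}\label{lem:codim}
The set $Z_z$ has codimension at least $c$ in $G$.
\end{lem}
\begin{proof}
Let $s,t$ be consecutive nodes on the path from $x$ to $z$, in that order. In (P2), let $K_1$ belong to the component of $T\setminus\{s\}$ containing $t$. This component does not contain $x$, so $K_1\subset P_x^-$. The remaining factors $K_2,\ldots,K_m,B$ lie in $P_t$. Therefore $P_x^-P_s\subset P_x^-P_t$, that is, $Z_t\subset Z_s$.

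Since $P_s$ is connected, it preserves each irreducible component of $Z_s$, and likewise for $t$. By (P1), a common component of $Z_s$ and $Z_t$ would be stable under right multiplication by $G$, hence equal to $G$. This is impossible. So every component of $Z_t$ is properly contained in a component of $Z_s$, and $\codim Z_t\geq\codim Z_s+1$. Now $\codim Z_x\geq 1$, and the path has $c-1$ edges.
\end{proof}

\begin{lem}\label{lem:exact}
The sequence $\mb{F}(g)$ is exact for every $g\in P_x^-P_z$.
\end{lem}
\begin{proof}
For any linear map $\varphi$ of finite-dimensional spaces, $\ker\varphi^*=(\im\varphi)^\perp$ and $\im\varphi^*=(\ker\varphi)^\perp$. So in both families, exactness of $\mb{F}(g)$ amounts to the following:
\begin{enumerate}
	\item[(i)] $\varphi_e(g)$ is injective, and $\varphi_x(g)$ is surjective if $c=3$;
	\item[(ii)] $\im\varphi_e(g)$ and $\im\varphi_y(g)$ are each other's annihilators;
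	\item[(iii)] $\ker\varphi_y(g)$ and $\ker\varphi_{y'}(g)$ are each other's annihilators.
\end{enumerate}
By \eqref{eq:equivariance}, and because $P_x^-$ and $P_z$ preserve the pairings up to scalars, we may take $g=1$. The map $\varphi_a(1)$ is the identity on $V_a^z\cap V_a^x$ and kills the other weight spaces of $V_a^z$. Its image is thus the top $z$-graded piece of $V_a^x$, and its kernel is the sum of the $x$-graded pieces of $V_a^z$ below the top.

The space $V_e^z$ is generated from the highest weight vector by the lowering operators of the nodes beyond $z$ on its arm, so it lies in $V_e^x$. The highest weight line $V_x^x$ lies in $V_x^z$. This proves (i).

The standard representation of $\mf{sl}_m$ and its dual have exactly two graded pieces for any node. The same holds for the standard representation of $\mf{so}_{2m}$ and a spin node. Hence $V_e^x$ and $V_y^x$ each have two $z$-graded pieces, while $V_y^z$ and $V_{y'}^z$ each have two $x$-graded pieces. Duality reverses gradings. So in each dual pair the upper pieces are each other's annihilators, and so are the lower pieces. The upper pieces of the first pair are the images in (ii), and the lower pieces of the second pair are the kernels in (iii).
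\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exact}, consecutive maps in $\mb{F}(g)$ compose to zero on a dense subset of $G$, hence on all of $G$. So $\mb{F}_t$ is a complex. Its fibers, and those of its dual, are exact outside
\[
	Y=\{h\in N_t : w_0h\in Z_z\}.
\]
By (P3) and $w_0^{-1}P_x^-w_0=P_{x^*}$, we have an open immersion
\begin{equation}\label{eq:charts}
\begin{aligned}
	N_t\times P_z&\to G, & (h,p)&\mapsto w_0hp &&\text{if } t=z,\\
	N_t\times P_x^-&\to G, & (h,p)&\mapsto pw_0h &&\text{if } t=x^*.
\end{aligned}
\end{equation}
In either case the preimage of $Z_z$ is the product of $Y$ with the second factor. Thus $Y$ has codimension at least $c$ in $N_t$ by Lemma~\ref{lem:codim}, and Lemma~\ref{lem:acyclicity} applies to $\mb{F}_t$ and to its dual.
\end{proof}

\section{Schubert varieties}\label{sec:schubert}

The proof of Theorem~\ref{thm:main} is complete. We now use it to identify the ideals being resolved. In \cite[\S6]{NW} this is done by comparison with the generators found in \cite{SW21}. Here the generators come out as a consequence of acyclicity.

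In this section we use the Bruhat decomposition: $G$ is the disjoint union of the double cosets $B^-\sigma B$, for $\sigma$ in the Weyl group, and the closure $X^\sigma$ of $B^-\sigma B$ has codimension $\ell(\sigma)$ and contains $w_0$. Let $x=t_1,\ldots,t_c=z$ be the path from $x$ to $z$, and put $w=s_{t_1}\cdots s_{t_c}$.

The map $h\mapsto w_0h$ identifies $N_z$ with the big open cell of $G/P_z$, and $N_{x^*}$ with that of $P_x^-\backslash G$. In each space the image of $X^w$ is an opposite Schubert variety. For $c=3$, inversion carries the second of these to the variety in $G/P_x^-$ indexed by $w^{-1}=s_{z_1}s_us_{x_1}$, which is the one considered in \cite[\S6]{NW}.

\begin{prop}
The complex $\mb{F}_t$ resolves $R_t/I_t$, where $I_t$ is the ideal of all functions vanishing on $\{h\in N_t: w_0h\in X^w\}$. This ideal is prime and perfect of codimension $c$, and it is Gorenstein if $c=4$.
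\end{prop}
\begin{proof}
The three lemmas of \S\ref{sec:proof} show that the $\mb{F}(g)$ also form an acyclic complex over $\mb{C}[G]$. Let $I\subset\mb{C}[G]$ be the image of its last map. The associated primes of $\mb{C}[G]/I$ have codimension at most $c$ by the Auslander--Buchsbaum formula, and at least $c$ because $V(I)\subset Z_z$. So $I$ is unmixed.

By \eqref{eq:equivariance}, each component of $V(I)$ is stable under $P_x^-\times P_z$. It is therefore some $X^\sigma$ with $\ell(\sigma)=c$. It contains $X^{s_a\sigma}$ for $a\neq x$ and $X^{\sigma s_a}$ for $a\neq z$, so every reduced word for $\sigma$ begins with $x$ and ends with $z$. In such a word, each letter after the first is adjacent in $T$ to an earlier letter. Otherwise it could be moved to the front, producing a reduced word that either does not begin with $x$ or begins with $xx$. Tracing back from the last letter, we find a subword that is a walk from $x$ to $z$. Since the word has only $c$ letters, $\sigma=w$.

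Next, restrict to the subgroup $S\cong SL_{c+1}$ attached to the path. The generators of $I$ are the entries of $\varphi_a$, where $a=x$ if $c=3$ and $a=z$ if $c=4$. Since $a$ is an end of the path, the highest weight vector of $V(\omega_a)$ generates a standard representation $U$ of $S$, and the remaining weight spaces span an $S$-stable complement. Order a weight basis of $U$ from highest to lowest. Its first $c$ vectors span $U\cap V_x^z$ if $c=3$, and $U\cap V_z^x$ if $c=4$. Hence $I\cdot\mb{C}[S]$ is generated by the first $c$ entries of the first row, respectively the first column, of the matrix of $g$ on $U$. These entries cut out a nonempty smooth subscheme of codimension $c$ in $S$.

It follows that $V(I)$ is nonempty, so it equals $X^w$ as a set. Moreover, at a point of $V(I)\cap S$ the Jacobian of $I$ has rank at least $c$, so the scheme $V(I)$ is smooth there. Being irreducible and unmixed, it is reduced. Thus $I$ is the prime ideal of $X^w$.

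By \eqref{eq:equivariance}, the pullback of $I$ along the open immersion \eqref{eq:charts} is the extension of the ideal $\im d_1\subset R_t$ defined by $\mb{F}_t$. The latter ideal is proper because $w_0\in X^w$. So it is prime of codimension $c$ and equals $I_t$. Theorem~\ref{thm:main} gives a free resolution of $R_t/I_t$ of length $c$, so $I_t$ is perfect. For $c=4$ the last module has rank one, so $I_t$ is Gorenstein.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE73} D. A. Buchsbaum and D. Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem{BE77} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CGNW} T. Chmiel, L. Guerrieri, X. Ni, and J. Weyman, \emph{Grade three perfect ideals and length four self-dual resolutions}, arXiv:2512.01079.

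\bibitem{Dem74} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{GNW-ADE} L. Guerrieri, X. Ni, and J. Weyman, \emph{An ADE correspondence for grade three perfect ideals}, arXiv:2407.02380.

\bibitem{GNW} L. Guerrieri, X. Ni, and J. Weyman, \emph{The linkage class of a grade three complete intersection}, arXiv:2412.00399.

\bibitem{NW} X. Ni and J. Weyman, \emph{Free resolutions constructed from bigradings on Lie algebras}, arXiv:2304.01381.

\bibitem{Perrin} N. Perrin, \emph{Courbes rationnelles sur les vari\'et\'es homog\`enes et une d\'esingularisation plus fine des vari\'et\'es de Schubert}, arXiv:math/0003199.

\bibitem{PS73} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

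\bibitem{SW21} S. V Sam and J. Weyman, \emph{Schubert varieties and finite free resolutions of length three}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1943--1955.

\bibitem{Springer} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Progress in Mathematics 9, Birkh\"auser, Boston, 1998.

\end{thebibliography}

\end{document}
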